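\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\End}{\mathcal{E}\!\mathit{nd}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}

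\begin{document}

\title[A restriction theorem over finite fields]{A restriction theorem for strongly semistable sheaves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14G15, 14G17}

\begin{abstract}
Let $(X,H)$ be a smooth polarized variety of dimension $n\geq 2$ over an algebraic closure of a finite field. We prove that a strongly semistable sheaf on $X$ remains strongly semistable on the normalization of some irreducible curve whose class is proportional to $H^{n-1}$. The curve can be made to pass through any finite set of points outside a fixed subset of codimension at least two. No condition is imposed on the cotangent bundle of $X$ or on the Chern classes of the sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field $k$, and let $H$ be an ample divisor on $X$. The slope of a non-zero torsion free sheaf $E$ on $X$ is
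\[
\mu(E):=(c_1(E)\cdot H^{n-1})/\operatorname{rk}E,
\]
and $E$ is \emph{semistable} if no subsheaf has larger slope. The theorem of Mehta and Ramanathan \cite{MR1} says that a semistable sheaf remains semistable on a general complete intersection curve of large degree. Thus semistability can always be tested on curves.

Suppose that $k$ has characteristic $p>0$, and let $F$ be the absolute Frobenius morphism. The sheaf $E$ is \emph{strongly semistable} if $F^{e*}E$ is semistable for all $e\geq 0$. Unlike semistability, this property is preserved by tensor products and by finite pull-backs. Its behavior under restriction is a well-known problem (see \cite{Br}), and there are two obstacles. First, the degree required in the restriction theorem for $F^{e*}E$ grows with $e$. Second, strong semistability is not an open condition. Monsky \cite{Mo} found a family of bundles on curves over $\overline{\FF}_2$ whose generic member is strongly semistable, while no closed member is (see also \cite{BS}). Over $\overline{\FF}_p$, therefore, even a theorem on the generic curve would not answer the following question.

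\begin{Question}\label{q:main}
Assume that $k=\overline{\FF}_p$ and that $E$ is strongly semistable. Is there an irreducible curve in $X$, with class proportional to $H^{n-1}$, on whose normalization $E$ is strongly semistable?
\end{Question}

Langer \cite{La1} proved restriction theorems for strongly semistable sheaves of discriminant zero. In \cite{La2} he treated arbitrary discriminants, for the generic hypersurface and under a condition on the cotangent bundle which holds, for example, on $\PP^n$. Homogeneous bundles were studied by Mehta and Trivedi \cite{MT}. On the negative side, Brenner \cite{Br} showed that $\Omega_{\PP^2}$ fails to be strongly semistable on certain Fermat curves of arbitrarily large degree. We know of no earlier answer to Question~\ref{q:main} for arbitrary $E$, even on $\PP^2$.

We answer the question affirmatively. An open set is called \emph{big} if its complement has codimension at least two. A vector bundle is called \emph{unipotent} if it is a successive extension of trivial line bundles.

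\begin{Theorem}\label{thm:main}
Assume that $k=\overline{\FF}_p$, and let $E_1,\dots,E_s$ be strongly semistable torsion free sheaves on $X$. There is a big open set $X_0\subseteq X$, on which the $E_i$ are locally free, with the following property. For any algebraically closed field $K\supseteq k$ and any finite set $\Sigma\subset X_0(K)$, there are a smooth connected projective curve $C$ over $K$ and a morphism $f:C\to (X_0)_K$ such that:
\begin{enumerate}
\item $\Sigma\subset f(C)$.
\item For some $c>0$, we have $\deg f^*L=c\,(L\cdot H^{n-1})$ for all line bundles $L$ on $X$.
\item Each $\End(f^*E_i)$ is unipotent. In particular, the pull-backs of $E_i$ to $C$ and to the normalization of $f(C)$ are strongly semistable.
\end{enumerate}
\end{Theorem}

The case $K=k$ answers Question~\ref{q:main}, and larger fields give algebraic families of such curves (Remark~\ref{rem:family}). One cannot take $X_0=X$, even for vector bundles (Example~\ref{ex:point}). The curve $f(C)$ may be singular, and we do not prove that a smooth complete intersection curve can be used. Our curves are nevertheless enough to test strong semistability.

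\begin{Corollary}\label{cor:test}
Assume that $k=\overline{\FF}_p$, and let $E$ be a torsion free sheaf on $X$.
\begin{enumerate}
\item Consider the irreducible projective curves in the locally free locus of $E$, with class proportional to $H^{n-1}$, on whose normalizations $E$ is strongly semistable. Their union is dense in $X$ if and only if $E$ is strongly semistable.
\item For fixed $(X,H)$, there is an algorithm which decides, from a presentation of $E$, whether $E$ is strongly semistable.
\end{enumerate}
\end{Corollary}

The proof runs as follows. After a finite covering, we reduce the structure group to a minimal connected group $G$, and obtain a $G$-torsor $W$. The main step, Theorem~\ref{thm:weights}, shows that no non-zero real weight is pseudo-effective on the flag bundle $W/B$. From this we construct complete curves in $W/B$ on which all weights have degree zero.

Several ideas come from earlier work. The group $G$ is a variant of the holonomy groups of \cite{BK,BP,BPS}. Over the complex numbers, the use of holonomy to control base loci is due to Druel \cite{Dr} and to H\"oring and Peternell \cite{HP}, and Langer \cite{La3} has extended it to other homogeneous fibrations. Proposition~\ref{prop:base} is an analogue of their argument in characteristic $p$. The search for a repetition among Frobenius pull-backs over a finite field goes back to Lange and Stuhler \cite{LS}.

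\section{Preliminaries}

From now on $k=\overline{\FF}_p$, and $H$ is very ample. Varieties are integral and are defined over $k$ unless another field is named. Line bundles are often written additively. We shall use the following known facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item Modulo torsion, duals and tensor products of strongly semistable sheaves on a smooth projective variety are strongly semistable. So are their pull-backs to normal finite coverings (see \cite{RR} and \cite[Section~6]{La1}).

\item A projective variety over a finite field carries only finitely many effective Weil divisors of given degree. A numerically trivial line bundle on a projective $k$-scheme is torsion \cite[Lemma~2.16]{Ke}.

\item A flag variety $G/P$, with $P$ reduced, is Frobenius split \cite{MR2}.

\item Given a proper closed subset of a projective variety, there is a generically finite surjection from a smooth projective variety under which the inverse image of the subset is a divisor \cite[Theorem~4.1]{dJ}.

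\item On a projective variety of dimension $d$, the volume is continuous on $N^1_{\RR}$, and $\vol^{1/d}$ is concave on the big cone \cite{LM}. For $L$ ample and $N$ big, differentiating $\vol(L+tN)^{1/d}$ at $t=0$ gives
\[
(N\cdot L^{d-1})\geq \vol(N)^{1/d}(L^d)^{(d-1)/d}.
\]

\item A nef line bundle on a projective scheme in characteristic $p$ is semiample if it is semiample on the reduced union of the positive-dimensional subvarieties on which it is not big \cite[Theorem~0.2]{Ke}.
\end{enumerate}

The next proposition will supply our curves. Its proof combines an approximation in the manner of \cite{DEL}, a variational argument in the manner of \cite{BFJ}, and Artin's contraction theorem \cite{Ar}, which we use through (F6).

\begin{Proposition}\label{prop:curves}
Let $Y$ be a smooth quasi-projective variety of dimension $d\geq 2$. Suppose that $Y$ has an ample line bundle all of whose positive powers have finite-dimensional spaces of sections. Then, for any algebraically closed field $K\supseteq k$, every finite set $\Sigma\subset Y(K)$ lies in the image of a morphism from a smooth connected projective curve over $K$ to $Y_K$.
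\end{Proposition}

We first record a form of the uniform global generation of test ideals (cf.\ \cite{Mu}).

\begin{Lemma}\label{lem:root}
Let $A$ be a very ample line bundle on a smooth quasi-projective variety $Y$. There is an integer $b>0$ with the following properties.
\begin{enumerate}
\item For a vector bundle $\VV$ on $Y$, let $\VV'$ be the image of
\[
H^0(Y,\VV(bA))\otimes\OO_Y(-bA)\longrightarrow\VV.
\]
Then, for all $e\geq 0$, every global section of $F^{e*}\VV$ lies in $F^{e*}\VV'$.
\item Let $M$ be a line bundle, let $\mathfrak b$ be the base ideal of $M+bA$, and let $0\neq s\in H^0(Y,lM)$ with $l>0$. Then $\mathfrak b\neq 0$, and $v(s)\geq l\,v(\mathfrak b)$ for every discrete valuation $v$ of $k(Y)$ with center on $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\overline Y$ be the closure of $Y$ in an embedding given by $A$, and let $\mathcal G$ be a coherent extension of $\omega_Y$ to $\overline Y$. We have
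\[
H^i\bigl(\overline Y,(F^e_*\mathcal G)(j-i)\bigr)=H^i\bigl(\overline Y,\mathcal G(p^e(j-i))\bigr).
\]
By Serre vanishing, there is a $j$ such that $(F^e_*\mathcal G)(j)$ is $0$-regular, hence globally generated, for all $e$. Duality gives $(F^e_*\OO_Y)^\vee\simeq F^e_*\omega_Y\otimes\omega_Y^{-1}$. Thus there is a $b_0$ such that $(F^e_*\OO_Y)^\vee(bA)$ is globally generated for all $e$ and all $b\geq b_0$. A section of $F^{e*}\VV$ is the same as a homomorphism $(F^e_*\OO_Y)^\vee\to\VV$, and its image must then lie in $\VV'$.

(2) Take $b=b_0+1$. For large $q=p^e$, write $q=jl+i$ with $0\leq i<l$. The bundle $iM+qA$ is globally generated, so it has a section $t$ with $v(t)=0$. Apply (1), with $b_0$, to the section $s^jt$ of $F^{e*}(M+A)$. We find that $s^jt$ lies in the Frobenius power $\mathfrak b^{[q]}$. Hence $\mathfrak b\neq0$ and $jv(s)\geq qv(\mathfrak b)\geq jl\,v(\mathfrak b)$.
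\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Every torsion free coherent sheaf on $Y$ embeds in a sum of powers of the given ample bundle, so its space of sections is finite-dimensional. Taking direct images, we see that this property passes to proper generically finite coverings of $Y$. By (F4) we may thus assume that $Y$ is the complement of a divisor $D$ in a smooth projective variety $Z$.

Let $A$ be very ample on $Z$, let $b$ be given by Lemma~\ref{lem:root} for $(Z,A)$, and put $R_l:=H^0(Y,lA)$. Fix $m$ so large that
\[
\varepsilon:=1-\left(\frac{m}{m+b}\right)^{d-1}<\frac1d.
\]
Let $Z_1\to Z$ be the normalized graph of the rational map defined by $R_{m+b}$. It is an isomorphism over $Y$. On $Z_1$, the space $R_{m+b}$ generates a nef and big line bundle $Q=(m+b)A+J$, where $J$ is an effective Cartier divisor disjoint from $Y$.

\begin{Claim}\label{cl:interior}
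Let $0\neq s\in H^0(Z_1,iQ)$ with $i>0$, and let $\Gamma$ be the scheme-theoretic closure in $Z_1$ of the zero scheme of $s|_Y$. Then $(Q^{d-1}\cdot\Gamma)\geq i(1-\varepsilon)(Q^d)$.
\end{Claim}

\begin{proof}
A non-zero element $t\in R_{jm}$ is a section of $j(mA+uD)$ on $Z$ for some $u$. Every section of $(m+b)A+uD$ belongs to $R_{m+b}$, and so has poles bounded by $J$ on $Z_1$, as a rational section of $(m+b)A$. Lemma~\ref{lem:root}(2), applied to the valuations of the prime divisors of $Z_1$, shows that $t$ has poles bounded by $jJ$ as a rational section of $jmA$.

Choose $\sigma\in H^0(Z,A)$ vanishing on no component of $\Gamma$. For $j=\lceil l/m\rceil$, the above shows that multiplication by $\sigma^{j(m+b)-l}$ maps $R_l$ into $H^0(Z_1,jQ)$. Put $a=i(m+b)$. The kernel of the resulting map $R_l\to H^0(\Gamma,jQ)$ is $sR_{l-a}$. Since $Q$ is nef,
\[
\dim R_l-\dim R_{l-a}\leq (Q^{d-1}\cdot\Gamma)\frac{(l/m)^{d-1}}{(d-1)!}+O(l^{d-2}).
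\]
Sum over $l=a,2a,\dots,Na$, use $H^0(Z_1,NiQ)\subseteq R_{Na}$, and let $N\to\infty$. This gives $i^d(Q^d)\leq (a/m)^{d-1}(Q^{d-1}\cdot\Gamma)$, which is the claim.
\end{proof}

By (F4), choose a generically finite surjection $g:Z_2\to Z_1$ with $Z_2$ smooth and projective, such that $g^{-1}(Z_1\setminus Y)$ is a divisor. Let $D_1,\dots,D_r$ be its components. We write $Q$ also for $g^*Q$. For a real divisor class $L$ on $Z_2$, consider the compact set
\[
\KK(L):=\Bigl\{\Delta=\sum x_iD_i\ \Bigm|\ x_i\geq 0,\ L-\Delta\text{ is pseudo-effective}\Bigr\}.
\]

\begin{Claim}\label{cl:small}
There is an ample divisor $L$ on $Z_2$ such that $d\,(L^{d-1}\cdot\Delta)<(L^d)$ for all $\Delta\in\KK(L)$.
\end{Claim}

\begin{proof}
As $Q$ is big, the rational $\Delta$ with $Q-\Delta$ big are dense in $\KK(Q)$. For such a $\Delta$, write $iQ\sim i\Delta+\Delta'$ with $\Delta'\geq0$. Then $g_*(i\Delta+\Delta')$ is the divisor of a section of $i\deg(g)Q$ on $Z_1$, and its part meeting $Y$ is bounded by $g_*\Delta'$. Claim~\ref{cl:interior} gives $(Q^{d-1}\cdot\Delta')\geq i(1-\varepsilon)(Q^d)$ on $Z_2$. Hence
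\[
(Q^{d-1}\cdot\Delta)\leq\varepsilon(Q^d)\qquad(\Delta\in\KK(Q)).
\]
Since $d\varepsilon<1$, compactness shows that the required inequality holds for every ample rational class close enough to $Q$. We clear denominators.
\end{proof}

\begin{Claim}\label{cl:negative}
There is an effective $\QQ$-divisor $\Delta_0$, supported on $\bigcup D_i$, such that $((L+\Delta_0)\cdot D_i\cdot L^{d-2})=0$ for all $i$.
\end{Claim}

\begin{proof}
Choose $\theta>1$ with $\theta d(L^{d-1}\cdot\Delta)<(L^d)$ on $\KK(L)$. Let $\Delta\in\KK(L)$ maximize
\[
\vol(L-\Delta)+\theta d\,(L^{d-1}\cdot\Delta).
\]
Comparison with the value at $0$ shows that $N:=L-\Delta$ is big. Hence $\Delta+tD_i\in\KK(L)$ for small $t>0$. Choose $A_2$ such that $A_2$ and $A_2+D_i$ are very ample. Then
\[
\theta dt\,(L^{d-1}\cdot D_i)\leq\vol(N)-\vol(N-tD_i)\leq dt\,\vol\bigl((N+tA_2)|_{D_i}\bigr).
\]
The first inequality is the maximality of $\Delta$. By continuity it suffices to check the second for rational $N$ and $t$. In that case it follows, for divisible $l$, from
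\[
h^0(lN)-h^0(lN-ltD_i)\leq\sum_{j=0}^{lt-1}h^0(D_i,lN-jD_i)\leq lt\,h^0(D_i,l(N+tA_2)).
\]
Letting $t\to0$, we obtain $\vol(N|_{D_i})>(L^{d-1}\cdot D_i)$. By (F5) on $D_i$, we have $(N\cdot D_i\cdot L^{d-2})>(L^{d-1}\cdot D_i)$, that is,
\[
(\Delta\cdot D_i\cdot L^{d-2})<0\qquad(i=1,\dots,r).
\]
The symmetric matrix $(D_i\cdot D_j\cdot L^{d-2})$ has non-negative entries off the diagonal, and sends a non-negative vector to a strictly negative one. Such a matrix is negative definite, and its inverse has non-positive entries. The claim follows.
\end{proof}

Lift $\Sigma$ to $Z_2(K)$. Take $l$ so large that $lL$ is very ample and $lL-\sum D_i$ separates first order jets at any $\#\Sigma+1$ points of $(Z_2)_K$. General sections $s_1,\dots,s_{d-2}\in H^0(Z_2,lL)$ cut out a smooth irreducible curve $C_i$ on each $D_i$. These curves are defined over $k$.

Over $K$, add to each $s_j$ a section vanishing on $\bigcup D_i$, general among those for which the sum vanishes on $\Sigma$. Let $S$ be the common zero scheme of the new sections. It meets $D_i$ in $(C_i)_K$ as a scheme, so it is smooth along $D_i$. It is smooth elsewhere by Bertini's theorem, and it is connected, being a complete intersection of ample divisors. Thus $S$ is a smooth projective surface containing $\Sigma$.

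The divisor $(L+\Delta_0)|_S$ is big. It has degree zero on each $(C_i)_K$ and positive degree on every other curve. Its restriction to $\bigcup(C_i)_K$ comes from $k$, and so is torsion by (F2). By (F6) it defines a birational morphism $S\to S'$ onto a normal projective surface, which contracts the $(C_i)_K$ to points and is an isomorphism elsewhere. A general hypersurface section of $S'$ of large degree through $\Sigma$ is smooth and connected, and misses these points. It gives the required curve.
\end{proof}

\section{Holonomy bundles}

Let $\EE$ be a vector bundle of rank $r$ on a big open subset $X^\circ$ of $X$. We assume that $\EE$ is strongly semistable of degree zero.

Let $X'\to X$ be a finite surjective morphism from a normal variety, and let $U\subseteq X'$ be a smooth big open subset lying over $X^\circ$. Degrees and semistability on $U$ are taken with respect to the pull-back of $H$, again denoted by $H$. By \emph{shrinking} $U$ we mean removing a closed subset of codimension at least two. This changes neither degrees nor spaces of sections of vector bundles, and these spaces are finite-dimensional.

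If $W\to U$ is a torsor under an affine group $G$ and $V$ is a finite-dimensional representation of $G$, we put $W(V):=W\times^GV$. A \emph{reduction} of $\EE$ is a triple $(U,G,W)$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $U$ is as above, and $G\subseteq\GL_r$ is a smooth connected closed subgroup.
\item $W\to U$ is a $G$-torsor with $W(k^r)\simeq\EE_U$.
\item $\deg W(\chi)=0$ for every character $\chi$ of $G$.
\end{enumerate}
The frame bundle of $\EE$ is an example.

\begin{Lemma}\label{lem:semistable}
For any reduction and any representation $V$ of $G$, the bundle $W(V)$ is semistable of degree zero.
\end{Lemma}

\begin{proof}
All the bundles $W(V)$ have degree zero by (iii). Every $V$ is a subquotient of a finite sum $V'$ of tensor products of $k^r$ and its dual, and $W(V')$ is semistable by (F1). Subbundles and quotient bundles of degree zero inherit semistability.
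\end{proof}

Until the end of Section~\ref{sec:weights}, \emph{we fix a reduction $(U,G,W)$ with $\dim G$ minimal}.

\begin{Proposition}\label{prop:full}
Let $L$ be a line bundle on $U$ with $\deg L\geq0$, and let $\sigma:L\to W(V)$ be a non-zero homomorphism. Then $\sigma$ is an isomorphism onto $W(\ell)$ for a $G$-stable line $\ell\subseteq V$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:semistable}, $\deg L=0$ and $\sigma$ has no zeros in codimension one. After shrinking $U$, it defines an equivariant morphism $\phi$ from $W$ to the projective space of lines in $V$. The closure $Z$ of $\phi(W)$ is irreducible and $G$-stable.

\begin{Claim}
If $Z'\subsetneq Z$ is closed and $G$-stable, then $\phi^{-1}(Z')$ is the inverse image of a closed subset of $U$ of codimension at least two.
\end{Claim}

\begin{proof}
For large $m$, the set $Z'$ is cut out by the submodule $I\subseteq\Sym^m(V^\vee)$ of forms vanishing on it. Evaluation at $\sigma$ gives a non-zero homomorphism $W(I)\to L^{-m}$, whose zero locus is the subset in question. Its image has non-negative degree by Lemma~\ref{lem:semistable}. Since $\deg L=0$, it is surjective in codimension one.
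\end{proof}

Suppose that $Z$ has no dense orbit. By Rosenlicht's theorem, there is a non-constant invariant regular function $u$ on a $G$-stable open subset of $Z$. The non-empty fibers of $u\circ\phi$ have codimension one in $W$, contrary to the claim. Hence $Z$ has a dense orbit $O$, and by the claim we may shrink $U$ so that $\phi(W)=O$.

Let $G_1$ be the scheme-theoretic stabilizer of a point $o\in O$, and let $G_2$ be its reduced identity component. The fiber $W_1=\phi^{-1}(o)$ is a $G_1$-torsor inducing $W$, and $W_1/G_2\to U$ is finite and surjective. The latter map acquires a section over the normalization $U_2$ of $U$ in some finite extension of $k(U)$. After shrinking $U_2$ to its smooth locus, we obtain a $G_2$-torsor $W_2\to U_2$ inducing $W_{U_2}$.

We check (iii) for $W_2$. Let $\chi$ be a character of $G_2$, and let $N=G\times^{G_2}k_\chi$ be the corresponding line bundle on $G/G_2$. The map $G/G_2\to O$ is finite, so the pull-back of $\OO(1)$ is ample. Thus $N(m)$ has a non-zero section for some $m$. This section lies in a finite-dimensional $G$-module $V'$ of sections, which generates $N(m)$ by homogeneity. We get a surjection
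\[
W(V')_{U_2}\longrightarrow W_2(\chi)\otimes L^{-m}_{U_2}.
\]
Lemma~\ref{lem:semistable}, applied to $(U_2,G,W_{U_2})$, gives $\deg W_2(\chi)\geq0$. The same holds for $\chi^{-1}$, so $\deg W_2(\chi)=0$.

Therefore $(U_2,G_2,W_2)$ is a reduction, and minimality forces $G_2=G$. So $O$ is a point, corresponding to a $G$-stable line $\ell$, and $\sigma$ factors through $W(\ell)$ on the original $U$. A non-zero map between line bundles of equal degree on $U$ is an isomorphism.
\end{proof}

\begin{Corollary}\label{cor:full}
If $W(V_1)\simeq W(V_2)$, then $V_1\simeq V_2$ as representations of $G$.
\end{Corollary}

\begin{proof}
Let $\sigma$ be an isomorphism. Apply Proposition~\ref{prop:full} to
\[
(1,\sigma):\OO_U\longrightarrow W\bigl(k\oplus\Hom(V_1,V_2)\bigr).
\]
The resulting line is spanned by a vector $(1,u)$, which is necessarily invariant. Thus $\sigma$ is induced by the $G$-homomorphism $u$.
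\end{proof}

\section{Pseudo-effective weights}\label{sec:weights}

Fix a Borel subgroup $B\subseteq G$. Roots and weights refer to the reductive quotient of $G$, and $\Pi$ denotes the set of simple roots determined by $B$. We give $X^*(B)_\RR$ a scalar product invariant under the Weyl group. For $I\subseteq\Pi$, let $P_I\supseteq B$ be the corresponding parabolic subgroup. Then $X^*(P_I)_\RR=I^\perp$ and $P_\Pi=G$.

For such a subgroup $P$, put $Y_P:=W/P$. This is a smooth quasi-projective variety, and $\pi:Y_P\to U$ is smooth and projective with fiber $G/P$. To $\chi\in X^*(P)$ we attach the line bundle $W\times^Pk_{-\chi}$ on $Y_P$, again denoted by $\chi$. With this convention, $\chi$ has non-zero sections on the fibers exactly when it is dominant.

The elements of the lattice $N_P:=X^*(P)\oplus\ZZ H$ thus define line bundles on $Y_P$. Let $\Amp_P\subseteq(N_P)_\RR$ be the non-empty open convex cone spanned by the ample ones. We call $\lambda\in X^*(P)_\RR$ \emph{pseudo-effective} if it lies in the closure of the cone spanned by
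\[
\{M\in N_P\mid H^0(Y_P,M)\neq0\}.
\]
Equivalently, every rational point of $\lambda+\Amp_P$ has a positive multiple with a non-zero section. The pseudo-effective weights form a closed convex cone $\Lambda_P$, and all of them are dominant. This section is devoted to the following result.

\begin{Theorem}\label{thm:weights}
$\Lambda_B=\{0\}$.
\end{Theorem}

We need some preparation.

\begin{Lemma}\label{lem:descent}
Let $\lambda\in\Lambda_B\cap X^*(P)_\RR$ and $R>0$. There is an $M_0\in N_P$ such that $H^0(Y_P,\chi+M_0)\neq0$ for all $\chi\in X^*(P)$ within distance $R$ of $\RR_{\geq0}\lambda$. In particular, $\lambda\in\Lambda_P$.
\end{Lemma}

\begin{proof}
Take a very ample $A\in N_B$ such that $A+\nu\in\Amp_B$ for all real weights $\nu$ with $|\nu|\leq R$. For $\chi$ as in the statement, a multiple of $\chi+A$ has a non-zero section. By Lemma~\ref{lem:root}(2), so does $\chi+(b+1)A$. The direct image of $(b+1)A$ on $Y_P$ is torsion free, so it embeds in a direct sum of copies of some $M_0\in N_P$. The projection formula finishes the proof.
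\end{proof}

Assume that $d:=\dim G/P>0$, and fix $\rho\in X^*(P)$ very ample on $G/P$. For a closed subvariety $Z\subseteq Y_P$ of dimension $n-1+j$ with $j\geq0$, the class $\pi_*(\rho^j\cdot Z)$ is a divisor class on $U$. We define the \emph{height} of $Z$ by
\[
h(Z):=\deg\pi_*(\rho^j\cdot Z).
\]
It is zero if $\pi(Z)$ has codimension at least two. We compare heights with Chow forms, as in \cite{Bo}.

\begin{Lemma}\label{lem:height}
\begin{enumerate}
\item If $Z\neq Y_P$ and $\pi(Z)$ has codimension at most one in $U$, then $h(Z)>0$.
\item $\deg\pi_*(\lambda_0\cdots\lambda_d)=0$ for all $\lambda_0,\dots,\lambda_d\in X^*(P)_\RR$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\pi(Z)$ is a divisor, then $\pi_*(\rho^j\cdot Z)$ is a positive multiple of it, and (1) is clear.

Let $Z$ dominate $U$, allowing $Z=Y_P$. Its general fiber has dimension $j-1$ and some degree $\delta>0$. Put $V=H^0(G/P,\rho)$, so that $\pi_*\rho=W(V)$. Let $\mathcal P\to U$ be the $j$-fold fiber product of the bundle of lines in $W(V)$, with hyperplane classes $\eta_1,\dots,\eta_j$. The incidence variety
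\[
\{(z,s_1,\dots,s_j)\mid s_1(z)=\dots=s_j(z)=0\}\subset Z\times_U\mathcal P
\]
is irreducible and has class $\prod(\rho+\eta_i)$. Its push-forward to $\mathcal P$ is an effective divisor of class
\[
D+\delta(\eta_1+\dots+\eta_j),\qquad D:=\pi_*(\rho^j\cdot Z).
\]
This divisor is non-zero, so its support is the image of the incidence variety. Its equation is a non-zero homomorphism
\[
\OO_U(-D)\longrightarrow W\bigl((\Sym^\delta V^\vee)^{\otimes j}\bigr).
\]

Suppose that $h(Z)=\deg D\leq0$. By Proposition~\ref{prop:full}, the image comes from a $G$-stable line. Take a general point $x\in U$, and use a point of $W_x$ to identify $\pi^{-1}(x)$ with $G/P$. Then the set of $j$-tuples of hyperplanes with a common point on $Z_x$ is $G$-stable. This set determines $Z_x$: a point $y$ lies on $Z_x$ if and only if the set contains all $j$-tuples of hyperplanes through $y$. Hence $Z_x$ is $G$-stable, and $Z=Y_P$. This proves (1).

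For $Z=Y_P$, the above divisor is associated with a $G$-stable divisor in a product of projective spaces. Its equation spans a $G$-stable line $\ell$, and $\OO_U(-D)\simeq W(\ell)$. So $\deg\pi_*(\rho^{d+1})=0$. As this holds for every very ample $\rho$, (2) follows by polarization.
\end{proof}

For $M\in(N_P)_\QQ$, let $\mathbf B(M)\subseteq Y_P$ denote the stable base locus.

\begin{Proposition}\label{prop:base}
Let $P\neq G$ and $\lambda\in\Lambda_P$. For every rational $M\in\lambda+\Amp_P$, the set $\pi(\mathbf B(M))$ has codimension at least two in $U$.
\end{Proposition}

\begin{proof}
Suppose not. Choose a rational $M_0\in\lambda+\Amp_P$ and a component $Z$ of $\mathbf B(M_0)$ such that $\pi(Z)$ has codimension at most one. Make this choice so that $c:=\operatorname{codim}Z$ is as small as possible. Then $1\leq c\leq d+1$.

Let $v$ be the order of vanishing at the generic point of $Z$. For rational $M\in\lambda+\Amp_P$, put
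\[
o(M):=\inf\{v(s)/m\mid m>0,\ mM\in N_P,\ 0\neq s\in H^0(Y_P,mM)\}.
\]
Let $A\in N_P$ be very ample, with $b$ as in Lemma~\ref{lem:root}. Choose $l>0$ such that $lM_0\in N_P$ and $M_1:=M_0-(b/l)A$ lies in $\lambda+\Amp_P$. The base ideal of $lM_1+bA=lM_0$ vanishes on $Z$, so Lemma~\ref{lem:root}(2) gives $o(M_1)\geq1/l$.

Now let $M\in\lambda+\Amp_P$ be rational and so close to $\lambda$ that $M_1-M$ is ample. Then $o(M)\geq o(M_1)\geq1/l$. By the choice of $c$, we may shrink $U$, depending on $M$, so that $\mathbf B(M)$ has codimension at least $c$. Take $m$ such that $\mathbf B(M)$ is the base locus of $mM$. We can then choose successively $c$ members of $|mM|$ whose intersection has pure codimension $c$.

Each of these members vanishes to order at least $m/l$ along $Z$. So $Z$ occurs in the intersection cycle with multiplicity at least $(m/l)^c$ (cf.\ \cite[Section~12.4]{Fu}). All other components have non-negative height by Lemma~\ref{lem:height}(1). Hence
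\[
0<l^{-c}h(Z)\leq\deg\pi_*(\rho^{d+1-c}\cdot M^c).
\]
Neither side is affected by shrinking $U$. As $M\to\lambda$, the right hand side tends to zero by Lemma~\ref{lem:height}(2), which is absurd.
\end{proof}

\begin{Lemma}\label{lem:projection}
For every $I\subseteq\Pi$, the orthogonal projection $p_I$ onto $I^\perp$ maps $\Lambda_B$ into itself.
\end{Lemma}

\begin{proof}
Let $\lambda\in\Lambda_B$, and suppose first that $I=\{\alpha\}$. Let $s_\alpha$ be the corresponding reflection. By Proposition~\ref{prop:base}, any rational $M\in\lambda+\Amp_B$ has a multiple $\chi+mH$ with no base points over a non-empty open subset of $U$. This bundle has degree $a=\langle\chi,\alpha^\vee\rangle>0$ on the fibers of $Y_B\to Y_{P_I}$, which are projective lines. Choose two sections with no common zero on one such fiber.

The resultant of two binary forms of degree $a$ is a semi-invariant of $P_I$ on $H^0(P_I/B,\chi)^{\oplus2}$. One of its monomials is the $a$-th power of the product of the first coefficient of one form and the last coefficient of the other. These coefficients correspond to $\chi$ and $s_\alpha\chi$. The fiberwise resultant of our two sections is therefore a non-zero section of
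\[
a(\chi+s_\alpha\chi)+2amH.
\]
Rescaling and letting $M\to\lambda$, we obtain $(\lambda+s_\alpha\lambda)/2\in\Lambda_B$.

For general $I$, let $\lambda'$ be an element of least norm in $\Lambda_B\cap(\lambda+\RR I)$. This set is stable under $p_{\{\alpha\}}$ for each $\alpha\in I$. So $\lambda'$ is orthogonal to $I$, that is, $\lambda'=p_I(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
We deal with central weights first.

\begin{Claim}\label{cl:central}
$\Lambda_B\cap X^*(G)_\RR=\{0\}$.
\end{Claim}

\begin{proof}
Otherwise Lemma~\ref{lem:descent}, with $P=G$, gives a line bundle $M_0$ on $U$ such that $H^0(U,\chi+M_0)\neq0$ for infinitely many $\chi\in X^*(G)$. These line bundles have the same degree by (iii). Since $X^*(G)$ is finitely generated, they are all defined over one finite field, together with $X'$, $U$ and $H$. They have non-zero sections over that field. By (F2), two of them are isomorphic, contrary to Corollary~\ref{cor:full}.
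\end{proof}

Suppose that $0\neq\lambda\in\Lambda_B$. By Lemma~\ref{lem:projection} and Claim~\ref{cl:central}, $p_\Pi(\lambda)=0$, so $\lambda\in\RR\Pi$. Choose a simple root $\alpha$ occurring in $\lambda$ with non-zero coefficient, and put $I=\Pi\setminus\{\alpha\}$ and $P=P_I$. Let $\kappa\in X^*(P)$ be the character corresponding to the anticanonical bundle of $G/P$. Both $p_I(\lambda)$ and $\kappa$ are non-zero dominant elements of the line $\RR\Pi\cap I^\perp$. Lemmas~\ref{lem:projection} and \ref{lem:descent} therefore give $\kappa\in\Lambda_P$.

Put $V=H^0(G/P,\kappa)$ and $\VV=W(V)$. The radical of $G$ acts trivially on $G/P$, hence on $V$, so $\det\VV\simeq\OO_U$. For $q=p^e$, let $V^{(q)}$ be the Frobenius twist of $V$, whose matrix coefficients are the $q$-th powers of those of $V$. Then $W(V^{(q)})=F^{e*}\VV$. Let $b$ be given by Lemma~\ref{lem:root} for $(U,H)$.

\begin{Claim}\label{cl:generated}
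For every $i\geq0$, the bundle $\mathcal N_i:=(F^{i*}\VV)((b+1)H)$ is generated by its global sections on a big open subset of $U$.
\end{Claim}

\begin{proof}
Put $\epsilon=1/(4p^i)$, and take $a\geq1$ such that $\kappa+aH$ is ample. Since
\[
\kappa+\epsilon H=(1-\epsilon/a)\kappa+(\epsilon/a)(\kappa+aH),
\]
Proposition~\ref{prop:base} applies to this class. So a multiple $M=j(\kappa+\epsilon H)$ is generated over a big open set $U'\subseteq U$ by a finite-dimensional space $\Gamma$ of sections.

As $M$ is relatively ample, the morphism $\pi^{-1}(U')\to U'\times\PP(\Gamma)$ is finite. Hence, for $0\leq l_0<j$, the module $\bigoplus_{t\geq0}\pi_*(l_0\kappa+tM)|_{U'}$ is finitely generated over $\OO_{U'}\otimes\Sym\Gamma$. The finitely many graded pieces which generate these modules become globally generated after one fixed twist. Thus there is a constant $c$ such that
\[
(\pi_*(l\kappa))(mH)\text{ is globally generated on }U'\text{ if }l\geq0\text{ and }m\geq\epsilon l+c.
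\]

By (F3) and duality, the trace map $\mathrm{Fr}_*\omega_{G/P}\to\omega_{(G/P)^{(q)}}$ of the $e$-th relative Frobenius morphism is a split surjection. Tensor it with $\omega_{(G/P)^{(q)}}^{-2}$ and take global sections. As the trace map is canonical, we obtain a surjection of $G$-modules
\[
H^0(G/P,(2q-1)\kappa)\longrightarrow V^{(q)}.
\]
So $F^{e*}\VV$ is a quotient of $\pi_*((2q-1)\kappa)$. For large $e$ we have $p^{e-i}\geq\epsilon(2q-1)+c$. Therefore
\[
(F^{e*}\VV)(p^{e-i}H)=F^{(e-i)*}\bigl((F^{i*}\VV)(H)\bigr)
\]
is globally generated on $U'$. Its sections extend to $U$. The claim now follows from Lemma~\ref{lem:root}(1) and the faithful flatness of $F$.
\end{proof}

Choose a finite field $\FF$ over which $U$, $H$, $\VV$ and a trivialization of $\det\VV$ are defined. All the $\mathcal N_i$ are then defined over $\FF$. They have the same rank $t$ and the same determinant $\mathcal D=\OO_U(t(b+1)H)$. If we choose $t$ generically independent sections of $\mathcal N_i$, Cramer's rule embeds $H^0(\mathcal N_i)$ in $H^0(\mathcal D)^{\oplus t}$. So, with $N=t\,h^0(\mathcal D)$, Claim~\ref{cl:generated} gives homomorphisms
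\[
\OO_U^{\oplus N}\longrightarrow\mathcal N_i\qquad(i\geq0)
\]
which are defined over $\FF$ and surjective on big open subsets.

The maximal minors of these homomorphisms lie in the finite set $H^0(U_\FF,\mathcal D)$. Hence two of them, say for $i<i'$, have the same maximal minors. They have the same kernel where both are surjective. Thus $\mathcal N_i\simeq\mathcal N_{i'}$ on a big open subset, and so on $U$. By Corollary~\ref{cor:full}, $V^{(p^i)}\simeq V^{(p^{i'})}$. But $V$ has the non-zero weight $-\kappa$, and each Frobenius twist multiplies the largest norm of a weight by $p$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose line bundles $M_1,\dots,M_t$ whose classes span the kernel of $L\mapsto(L\cdot H^{n-1})$ on $N^1(X)_\QQ$. Let $X^\circ$ be the big open set where all the $E_i$ are locally free. By (F1), the bundle
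\[
\EE:=\bigoplus_i\End(E_i)\oplus\bigoplus_jM_j
\]
on $X^\circ$ is strongly semistable of degree zero. Take a reduction $(U,G,W)$ of $\EE$ with $\dim G$ minimal, where $U\subseteq X'$. Let $X_0$ be the complement in $X$ of the image of $X'\setminus U$.

Let $B_u$ be the unipotent radical of $B$, and put $Y:=W/B_u$. This is a torsor over $Y_B$ under the torus $B/B_u$. It is a smooth quasi-projective variety of dimension at least $n$, and any ample $A\in N_B$ pulls back to an ample bundle on $Y$. For each $m$,
\[
H^0(Y,mA)=\bigoplus_{\chi\in X^*(B)}H^0(Y_B,\chi+mA).
\]
Every summand is finite-dimensional, being the space of sections of a vector bundle on $U$. If infinitely many summands were non-zero, a limit point of the corresponding vectors $\chi/|\chi|$ would be a non-zero element of $\Lambda_B$. By Theorem~\ref{thm:weights}, $H^0(Y,mA)$ is therefore finite-dimensional.

We may assume that $\Sigma$ has at least two points. Lift it to $Y(K)$. Proposition~\ref{prop:curves} gives a smooth connected projective curve $C\to Y_K$ through the lifted points, and so a non-constant morphism $f:C\to X_K$ satisfying (1). To ensure that $f(C)\subset(X_0)_K$, we replace $U$ beforehand by the inverse image of $X_0$, which is still big.

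The pull-back of $\EE$ to $Y$ has structure group $B_u$, so it is unipotent. Hence $f^*\EE$ is unipotent. The same holds for its direct summands, by the Jordan--H\"older theorem for semistable bundles of degree zero on $C$. In particular $\deg f^*M_j=0$ for all $j$. Since $\deg f^*H>0$, this gives (2).

Finally, $\End(f^*E_i)$ is unipotent, and so is each of its Frobenius pull-backs. A bundle whose endomorphism bundle is semistable is itself semistable, so $f^*E_i$ is strongly semistable. A destabilizing subbundle on the normalization of $f(C)$ would pull back to one on $C$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
(1) One direction is Theorem~\ref{thm:main}. For the other, suppose that $\mathcal F\subset F^{e*}E$ has rank $t$ and slope larger than $\mu(F^{e*}E)$. It induces a non-zero homomorphism
\[
\det\mathcal F\longrightarrow\textstyle\bigwedge^tF^{e*}E
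\]
on the locally free locus of $E$. Let $f:C\to X$ be a smooth projective curve in that locus, with class proportional to $H^{n-1}$, passing through a point where this homomorphism does not vanish. Then $f^*\det\mathcal F$ destabilizes $\bigwedge^tF^{e*}f^*E$. By (F1), $f^*E$ is not strongly semistable. So the curves in (1) lie in a proper closed subset.

(2) Let $K$ be an algebraic closure of $k(X)$. It is a computable field. Let $\xi\in X(K)$ be the generic point, and fix line bundles forming a basis of $N^1(X)_\QQ$. We run two searches in parallel. The first enumerates integers $e$ and subsheaves of $F^{e*}E$, and stops at a destabilizing one. The second enumerates morphisms $f$ from smooth connected projective curves over $K$ to the locally free locus of $E_K$, together with filtrations of $\End(f^*E)$. It stops if the image of $f$ contains $\xi$, if Theorem~\ref{thm:main}(2) holds on the fixed basis, and if the graded pieces are line bundles of degree zero. All these conditions can be checked by elimination theory.

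If $E$ is strongly semistable, the first search never stops, and the second stops by Theorem~\ref{thm:main}. Otherwise the first search stops, and the argument for (1) shows that the second does not.
\end{proof}

\begin{Remark}\label{rem:family}
Let $K$ be an algebraic closure of the function field of $X^N$, and let $\Sigma$ consist of the $N$ tautological points. Spread out the curve of Theorem~\ref{thm:main} and the filtrations of the bundles $\End(f^*E_i)$. We obtain an algebraic family of curves over $k$, passing through $N$ general points of $X$, such that the $E_i$ are strongly semistable on \emph{every} member.
\end{Remark}

\begin{Remark}
Let $E$ be any torsion free sheaf on $X$. By \cite[Theorem~2.7]{La1}, the Harder--Narasimhan factors of $F^{e*}E$ are strongly semistable for some $e$. Apply Theorem~\ref{thm:main} to these factors. On the resulting curve, the Harder--Narasimhan filtration of $F^{e'*}f^*E$ is the pull-back of that of $F^{e'*}E$, simultaneously for all $e'\geq e$.
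\end{Remark}

\begin{Example}\label{ex:point}
Let $x\in\PP^2$, with ideal sheaf $I_x$. The non-split extension
\[
0\longrightarrow\OO_{\PP^2}\longrightarrow E\longrightarrow I_x\longrightarrow0
\]
is locally free. It is strongly semistable, since each $F^{e*}E$ is an extension of two torsion free sheaves of rank one and degree zero. The given section of $E$ vanishes exactly at $x$. On the normalization of any irreducible curve through $x$, it spans a line subbundle of positive degree, so the pull-back of $E$ is unstable. Hence the set $X_0$ in Theorem~\ref{thm:main} must omit $x$.
\end{Example}

\end{document}
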